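\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\eps{\varepsilon}

\newtheorem{theorem}{\hspace*{\parindent}Theorem}
\newtheorem{lemma}{\hspace*{\parindent}Lemma}
\newtheorem{conjecture}{\hspace*{\parindent}Conjecture}
\newtheorem{open}{\hspace*{\parindent}Open problem}
\newtheorem{quoted}{\hspace*{\parindent}Theorem}
\renewcommand\thequoted{\Alph{quoted}}

\title{The Lu Qi-Keng problem for smooth complex ellipsoids in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bergman kernel of the complex ellipsoid $|z_1|^{2/p}+|z_2|^{2/q}<1$ is a double power series whose coefficients are ratios of gamma functions. Boas, Fu and Straube showed in 1999 that this kernel vanishes for certain non-smooth ellipsoids and asked for which exponents it is zero-free. The known answers rest on closed formulas, which are available only for special exponents. We prove that the kernel has no zeros for all real $p,q\in(0,1]$. Equivalently, every complex ellipsoid in $\C^2$ with $C^2$ boundary is a Lu Qi-Keng domain. This includes all the egg domains $|z_1|^{2M}+|z_2|^{2N}<1$ with positive integers $M$ and $N$. The proof is based on a representation of the kernel by a single contour integral of elementary functions.
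\end{abstract}

\section{Introduction and preliminaries}

Throughout the paper $\D$ is the open unit disk, and powers and logarithms take their principal values. For $p,q>0$ consider the complex ellipsoid
$$
E_{p,q}=\{(z_1,z_2)\in\C^2:\ |z_1|^{2/p}+|z_2|^{2/q}<1\}.
$$
Its boundary is of class $C^2$ precisely when $p,q\le1$, and of class $C^\infty$ precisely when $1/p$ and $1/q$ are integers. The monomials form an orthogonal basis of the Bergman space of $E_{p,q}$, and their norms are given by Dirichlet's integral. Hence the Bergman kernel at the pair of points $(z_1,z_2)$, $(\zeta_1,\zeta_2)$ equals $(\pi^2pq)^{-1}K(z_1\bar\zeta_1,z_2\bar\zeta_2)$, where $K$ is the double series of Fox-Wright type
\begin{equation}\label{eq:K}
K(x,y)=\sum_{m,n=1}^{\infty}\frac{\Gamma(pm+qn+1)}{\Gamma(pm)\Gamma(qn)}\,x^{m-1}y^{n-1}.
\end{equation}
By the Cauchy-Schwarz inequality, the points $(x,y)$ that occur are exactly those of the form
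\begin{equation}\label{eq:xy}
x=t^pe^{ip\alpha},\quad y=r^qe^{iq\beta},\qquad t,r\ge0,\quad t+r<1,\quad |\alpha|\le\pi/p,\quad|\beta|\le\pi/q.
\end{equation}
We keep this notation, including the condition $t+r<1$, in all that follows.

A domain is called a Lu Qi-Keng domain if its Bergman kernel has no zeros. The question of which domains have this property was raised by Lu \cite{Lu} in 1966, because zeros obstruct the global definition of Bergman's representative coordinates. Boas, Fu and Straube \cite[Section~4]{BFS} asked for the exponents for which a complex ellipsoid is a Lu Qi-Keng domain, and the question reappears as Problem~6 in the survey \cite{Boas}.

In dimension two the following is known. Bergman's closed formula shows that $E_{p,1}$ is a Lu Qi-Keng domain for every $p$, see \cite{BFS,DAngelo}. By \cite[Section~3.1]{BFS} the same is true of $E_{2,2}$, while the kernel of $E_{2,q}$ has zeros for $q>2$. Further formulas were found by Francsics and Hanges \cite{FH} and by Park \cite{Park}. However, Park also showed that for the egg domains $E_{1/M,1/N}$, with positive integers $M,N$, a closed form exists only if $M=1$, $N=1$ or $M=N=2$.

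The Lu Qi-Keng problem for these egg domains is singled out as open in Krantz's preprint \cite[Section~4]{Krantz}, where an affirmative answer is claimed. The argument there is that a zero for the exponents $(M,N)$ would give zeros for all the exponents $(jM,jN)$, and then, as $j\to\infty$, a zero of the kernel of the bidisk. This does not prove the claim, since the zeros of a convergent sequence may leave every compact set. Moreover, zeros need not persist when the exponents are multiplied by $j$: the kernel of $|z_1|+|z_2|^{1/2}<1$ has zeros, but that of $|z_1|^4+|z_2|^2<1$ has none.

Our aim is to prove that $E_{p,q}$ is a Lu Qi-Keng domain for all real $p,q\in(0,1]$. This answers the question of Boas, Fu and Straube for all two-dimensional ellipsoids with $C^2$ boundary, the egg domains included. We do not treat non-smooth ellipsoids or higher dimensions.

One result of geometric function theory will be needed. A holomorphic function on $\D$ is called convex if it is univalent with convex image. A function $f$ is close-to-convex if $\Re(f'/h')>0$ for some convex $h$. Ruscheweyh and Sheil-Small \cite{RSS} proved the following in their solution of the P\'olya-Schoenberg conjecture.

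\begin{quoted}\label{th:RSS}
If $f=\sum f_nz^n$ is close-to-convex and $g=\sum g_nz^n$ is convex, then $f*g=\sum f_ng_nz^n$ is close-to-convex. In particular, $(f*g)'$ has no zeros in $\D$.
\end{quoted}

Section~2 gives an integral representation of $K$. The next three sections correspond to three ranges of $\beta$. For $|\beta|\le\pi/2$ a residue dominates the contribution of a branch cut (Section~3). For $|\beta|>\pi/q-\pi/2$ the integral is a Hadamard product covered by Theorem~\ref{th:RSS} (Section~4). The intermediate range is treated in Section~5 by means of a differential equation, and the main theorem is proved there. Section~6 lists some remaining questions. From now on, except in Section~6, we assume that $0<p,q\le1$.

\section{An integral representation of the kernel}

Put
$$
F(\lambda)=\frac1{\lambda^p-x},\qquad G(\mu)=\frac1{\mu^q-y}.
$$
Vertical lines will always be oriented upwards.

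\begin{lemma}\label{lm:integral}
If $t<\lambda_*<1-r$, then
\begin{equation}\label{eq:integral}
K(x,y)=\frac1{2\pi i}\int\limits_{\Re\lambda=\lambda_*}F''(\lambda)G(1-\lambda)\,d\lambda
=\frac1{2\pi i}\int\limits_{\Re\lambda=\lambda_*}F'(\lambda)G'(1-\lambda)\,d\lambda .
\end{equation}
\end{lemma}
\textbf{Proof.} On the line of integration,
$$
F''(\lambda)G(1-\lambda)=\sum_{m,n\ge1}pm(pm+1)\,x^{m-1}y^{n-1}\lambda^{-pm-2}(1-\lambda)^{-qn},
$$
and the sum of the moduli of the terms is $\mathcal{O}(|\lambda|^{-2})$. We integrate termwise using Cauchy's beta integral
$$
\frac1{2\pi i}\int\limits_{\Re\lambda=\lambda_*}\lambda^{-a}(1-\lambda)^{-b}d\lambda=\frac{\Gamma(a+b-1)}{\Gamma(a)\Gamma(b)},\qquad a+b>1,
$$
and obtain \eqref{eq:K}. The second equality follows on integrating by parts. $\hfill\square$

\medskip
In all the remaining lemmas we assume $t,r>0$. Define
\begin{gather*}
L=X+iY=\log(\lambda/t)-i\alpha,\qquad S=\sinh\frac{pL}2,\qquad W=\sqrt\lambda\,S,\\
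C=\frac p2\coth\frac{pL}2,\qquad P=u+iv=\frac12+C,\qquad \gamma=\frac{1-p}2,\qquad c_p=\frac{1-p^2}4 .
\end{gather*}
Then $W$ is a constant multiple of $\lambda^{\gamma}(\lambda^p-x)$, and
\begin{equation}\label{eq:W}
F'=-\frac{p}{4xW^2},\qquad \frac{W'}{W}=\frac P\lambda,\qquad W''=-\frac{c_p}{\lambda^2}W,\qquad F''=\frac{pP}{2x\lambda W^2}.
\end{equation}
We also have
\begin{equation}\label{eq:Pgamma}
P-\gamma=\frac{p\lambda^p}{\lambda^p-x}=\frac{p\,e^{pL/2}}{2S}
\end{equation}
and, using the partial fraction expansion of the cotangent,
\begin{equation}\label{eq:uv}
\begin{gathered}
u-\frac12=\frac p2\cdot\frac{\sinh pX}{\cosh pX-\cos pY}=\sum_{j\in\Z}\frac{X}{X^2+(Y-2\pi j/p)^2},\\
v=-\frac p2\cdot\frac{\sin pY}{\cosh pX-\cos pY},\qquad
|C|^2=\frac{p^2}4\cdot\frac{\cosh pX+\cos pY}{\cosh pX-\cos pY}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lm:P}
Suppose $X>0$. Then:

\emph{(i)} $u>1/2$ and $|P|^2\ge c_p+|P-\gamma|^2$;

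\emph{(ii)} if $|Y|\le\pi/p$, then $vY\le0$, $u\ge1/2+X/|L|^2$ and $|v|\le|Y|/|L|^2$;

\emph{(iii)} if $X\ge\delta>0$ and $a,b\ge0$, then
$$
au-b|v|\ge\frac a2-\frac{\sqrt{a^2+b^2}-a}{2\delta}.
$$
In particular, $|v|\le3u/4$ when $X\ge\log2$.
\end{lemma}
\textbf{Proof.} The bounds for $u$ and the sign of $v$ are read off from \eqref{eq:uv}. Then $|P|^2-|P-\gamma|^2=2\gamma u-\gamma^2\ge\gamma-\gamma^2=c_p$. For $X'=pX$ and $Y'=p|Y|\le\pi$ we have
$$
(X'^2+Y'^2)\sin Y'\le Y'\bigl(X'^2+4\sin^2(Y'/2)\bigr)\le2Y'(\cosh X'-\cos Y'),
$$
which gives the bound for $|v|$. In (iii) we may assume $|Y|\le\pi/p$ by periodicity. The claim then follows from (ii), because $1/L$ lies in the closed disk with center $1/(2\delta)$ and radius $1/(2\delta)$. For the last assertion take $a=3$, $b=4$. $\hfill\square$

\section{The residue and the branch cut}

\begin{lemma}\label{lm:near}
Suppose $|\beta|\le\pi/2$. Then $K(x,y)\ne0$ in each of the following cases:

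\emph{(i)} $r\ge0.49$ and $t\le1/2$;

\emph{(ii)} $1/4\le r\le1/2$ and $|\alpha|\ge\pi/2$.
\end{lemma}
\textbf{Proof.} The only pole of $G$ in the plane cut along $(-\infty,0]$ is $\eta=re^{i\beta}$, and there are none on the banks of the cut. Put $\lambda_0=1-\eta$. Moving the contour of the first integral in \eqref{eq:integral} to the right and computing the jump of $G$, we get
\begin{equation}\label{eq:cut}
qy\,K(x,y)=\eta F''(\lambda_0)+\int_0^\infty F''(1+s)\rho(s)\,ds,
\end{equation}
where
$$
\rho(s)=\frac{q\sin\pi q}{\pi}\cdot\frac{ys^q}{(s^qe^{i\pi q}-y)(s^qe^{-i\pi q}-y)}.
$$
Let $b_\pm=q(\pi\mp\beta)/2\in(0,\pi)$. Then $|s^qe^{\pm i\pi q}-y|\ge2(s^q|y|)^{1/2}\sin b_\pm$ and $b_++b_-=\pi q$. Since $\cot b\le1/b$ on $(0,\pi)$,
$$
|\rho(s)|\le\frac q{4\pi}(\cot b_++\cot b_-)\le\frac1{\pi^2-\beta^2}\le\frac4{3\pi^2}.
$$

The subscripts $0$ and $1$ will indicate values at $\lambda=\lambda_0$ and $\lambda=1$. At both points $X>0$. By \eqref{eq:uv} the ratio $|v|/u$ is non-increasing in $X$, so $|P|\le\sigma u$ on $[1,\infty)$, where $\sigma=|P_1|/u_1$. On this ray $(|W|^{-2})'=-2u/(\lambda|W|^2)$, and therefore
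$$
\int_1^\infty\frac{|P|\,d\lambda}{\lambda|W|^2}\le\frac{\sigma}{2|W_1|^2}.
$$
Write $\lambda_0=de^{i\vartheta}$, so that $d^2\le1+r^2$ and $|\vartheta|<\pi/2$. By \eqref{eq:W} and \eqref{eq:cut} it is enough to prove that
\begin{equation}\label{eq:Q}
Q:=\frac{r|P_0||W_1|^2}{d\,|W_0|^2}>\frac{2\sigma}{3\pi^2}.
\end{equation}
Let $\ell=\log\lambda_0$ and $\kappa=\sin(\vartheta/2)/(\vartheta/2)$, with $\kappa=1$ if $\vartheta=0$. From $|\sinh(a+ib)|^2=\sinh^2a+\sin^2b$ we obtain
\begin{equation}\label{eq:sinh}
\Bigl|\sinh\frac{p\ell}2\Bigr|\le\frac p\kappa\Bigl|\sinh\frac\ell2\Bigr|=\frac{pr}{2\kappa\sqrt d}.
\end{equation}

(i) Here $\sigma\le5/4$ by Lemma~\ref{lm:P}(iii), so the right-hand side of \eqref{eq:Q} is less than $0.085$. Put $Z=(1-\lambda_0^p)/(\lambda_0^p-x)$. The Taylor coefficients of $1-(1-\eta)^p$ are non-negative, so
$$
|1-\lambda_0^p|\le1-(1-r)^p\le1-t^p\le|1-x|.
$$
Hence $|1+Z|=|1-x|/|\lambda_0^p-x|\ge1/2$. Further,
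$$
Q=rd^{p-2}|P_0||1+Z|^2,\qquad rd^{p-2}\ge\frac r{1+r^2}>0.395 .
$$
If $|Z|\le1/3$, this gives $Q>0.395\cdot\frac12\cdot\frac49>0.087$.

If $|Z|\ge1/3$, then $|Z||1+Z|^2\ge1/8$, because $|1+Z|\ge\max(1/2,1-|Z|)$. By \eqref{eq:Pgamma} and \eqref{eq:sinh},
$$
|P_0-\gamma|=\frac{p\,d^{p/2}|Z|}{2|\sinh(p\ell/2)|}\ge\frac{\kappa|Z|d^{(p+1)/2}}{r}.
$$
Lemma~\ref{lm:P}(i) now yields
$$
64Q^2\ge0.156(1-p^2)+\kappa^2d^{3p-3}.
$$
For $d\le1$ the last term is at least $8/\pi^2>0.8$. For $d>1$ the inequality $|1-\lambda_0|<1$ forces $|\vartheta|<\pi/3$, so this term is at least $(9/\pi^2)2^{3(p-1)/2}\ge0.322(1+p)$. In both cases $64Q^2\ge0.478$, and thus $Q>0.086$.

(ii) At $\lambda=1$ we have $\pi/2\le|Y|\le\pi/p$. Hence \eqref{eq:uv} gives
$$
|C_1|\le\frac p2\max\Bigl(1,\cot\frac{p|Y|}2\Bigr)\le\frac2\pi .
$$
Also $|\vartheta|\le\pi/6$, so $\kappa\ge3/\pi$. By \eqref{eq:sinh},
$$
J:=\Bigl|\frac{S_0}{S_1}\Bigr|=\Bigl|\cosh\frac{p\ell}2+\frac{2C_1}p\sinh\frac{p\ell}2\Bigr|\le\frac T{\sqrt d},\qquad T=\frac{1+d}2+\frac{2r}3 .
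$$
Let $\omega=\min(1,\sqrt d)\sqrt d/T$, so that $\omega\le1$. By \eqref{eq:Pgamma} we have $|P_0-\gamma|=d^{p/2}|P_1-\gamma|/J\ge\omega|P_1-\gamma|$. Therefore Lemma~\ref{lm:P}(i) gives
$$
|P_0|^2\ge c_p+\omega^2\Bigl(\frac{p^2}4+v_1^2\Bigr)\ge\omega^2\Bigl(\frac14+v_1^2\Bigr)\ge\frac{\omega^2\sigma^2}4 .
$$
Since $Q=r|P_0|/(dJ)^2$ and $d\le1+r/4$, it follows that
$$
\frac{2Q}\sigma\ge\frac r{\max(1,\sqrt d)\,T^3}\ge\frac r{(1+r/8)(1+4r/5)^3}.
$$
The function $r-0.136(1+r/8)(1+4r/5)^3$ is concave, and it is positive at $r=1/4$ and $r=1/2$. Thus $2Q/\sigma>0.136>4/(3\pi^2)$, which is \eqref{eq:Q}. $\hfill\square$

\section{The kernel near the negative axis}

We first show that $F'$ is close-to-convex in the half-plane $\Re\lambda>1$. The last step of the proof is the construction used by Kaplan \cite{Kaplan}.

\begin{lemma}\label{lm:ctc}
If $t\le1/2$, then $f(z)=F'(2/(1-z))$ is close-to-convex in $\D$.
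\end{lemma}
\textbf{Proof.} For $\Re\lambda\ge1$ we have $X\ge\log2$. Hence $|\arg P|\le\tau:=\arctan(3/4)<0.644$ by Lemma~\ref{lm:P}(iii). Let $\psi(L)=2\arg S-\arg P$ be the continuous branch that vanishes for real $L$. It is odd in $Y$ and satisfies $\psi(L+2\pi i/p)=\psi(L)+2\pi$. By \eqref{eq:W},
\begin{equation}\label{eq:argF}
\arg F''=\mathrm{const}-2\arg\lambda-\psi .
\end{equation}

\emph{Bounds for $\psi$.} Since $\tan\arg S=\tan(pY/2)/\tanh(pX/2)$, we have $pY\le2\arg S\le\pi$ for $0\le pY\le\pi$. In this range $-\tau\le\arg P\le0$, so
\begin{equation}\label{eq:psi1}
pY\le\psi\le\pi+\tau\qquad(0\le pY\le\pi).
\end{equation}
The number $e^{-i\psi}$ is a positive multiple of $(S+p\cosh(pL/2))\bar S^3$. The imaginary part of the latter equals
$$
-\frac{\sin pY}4\Bigl[\sinh pX\,(\cosh pX-\cos pY)+p\,(\sinh^2pX+\cosh pX\cos pY-1)\Bigr].
$$
The bracket is linear in $\cos pY$. It is positive at $\cos pY=1$. At $\cos pY=-1$ it equals $(\cosh pX+1)(\sinh pX+p\cosh pX-2p)$, which is positive for $X\ge1$. Together with \eqref{eq:psi1} this shows that
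\begin{equation}\label{eq:psi2}
\psi\le\pi\qquad(0\le pY\le\pi,\ X\ge1).
\end{equation}
We claim next that, for $0<\eps\le\pi/2$,
\begin{equation}\label{eq:psi3}
\psi\le Y+3\eps\qquad(0\le Y\le\pi,\ e^{-X}\le\tfrac12\sin\eps).
\end{equation}
Indeed, $Y+2\arg(1-e^{b-L})$ is bounded and harmonic in the half-strip $X>b$, $0<Y<\pi$. It equals $0$ on the lower side and $\pi$ on the other two sides. By the maximum principle it majorizes $2\arg S$ when $b=0$, and by \eqref{eq:psi2} it majorizes $\psi$ when $b=1$. For $\eps\ge\pi/6$ the first bound gives
$$
\psi\le Y+2\arcsin(\tfrac12\sin\eps)+\tau\le Y+\eps+\tau\le Y+3\eps.
$$
For $\eps\le\pi/6$ we have $X>1$, and the second bound gives $\psi\le Y+2\arcsin(\frac e2\sin\eps)$. This is at most $Y+3\eps$, because $\frac e2\sin\eps\le\sqrt2\sin\eps\le\sin(3\eps/2)$.

\emph{The argument on the boundary.} Let $\lambda=1+i\tan\theta$ with $|\theta|<\pi/2$, and put $\eps=\pi/2-|\theta|$. Then $Y=\theta-\alpha$ and $e^{-X}\le\frac12\sin\eps$. We show that $\Theta(\theta)=2\theta+\psi$ satisfies
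\begin{equation}\label{eq:Kaplan}
-\pi\le\Theta(\theta_2)-\Theta(\theta_1)\le3\pi\qquad(\theta_1<\theta_2).
\end{equation}
Subscripts now refer to $\theta_1$ and $\theta_2$. Put $\Delta=\theta_2-\theta_1=Y_2-Y_1$, so that $\Delta\le\pi-\eps_1-\eps_2$. We need $-\pi-2\Delta\le\psi_2-\psi_1\le3\pi-2\Delta$. There are three cases.

If $[pY_1,pY_2]$ contains an even multiple of $\pi$, we may assume by periodicity that $Y_1\le0\le Y_2$. Then \eqref{eq:psi1} and \eqref{eq:psi3} give $0\le\psi_2-\psi_1\le\Delta+3(\eps_1+\eps_2)\le3\pi-2\Delta$.

If it contains an odd multiple of $\pi$, we may assume $pY_1\le\pi\le pY_2$. By \eqref{eq:psi1} and the symmetries of $\psi$, we have $pY_1\le\psi_1\le\pi+\tau$ and $\pi-\tau\le\psi_2\le pY_2$. Thus $|\psi_2-\psi_1|\le\pi$.

Finally, suppose that it contains no multiple of $\pi$. Then $|\psi_2-\psi_1|\le\pi+\tau$ by \eqref{eq:psi1}, and we only have to consider the case $|\psi_2-\psi_1|>\pi$. By \eqref{eq:psi2}, $X_j<1$ for one of the indices $j$. Then $\sin\eps_j>2/e$, so $\eps_j>\pi/4$ and $\pi+\tau\le\pi+2\eps_j\le3\pi-2\Delta$. It remains to check that $2\Delta\ge\tau$. Otherwise $|\theta|<\pi/4+\tau/2=\arctan2$ on $[\theta_1,\theta_2]$. As $|C|\le\frac12\coth(X/2)\le3/2$, we get $|d\arg S/d\theta|\le|C|/\cos\theta\le3\sqrt5/2$ on this interval. Since $\arg P$ does not change sign there,
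$$
|\psi_2-\psi_1|\le3\sqrt5\,\Delta+\tau<4.4\,\tau<\pi,
$$
a contradiction. This proves \eqref{eq:Kaplan}.

\emph{The comparison function.} Define
$$
\Psi(\theta)=\max\Bigl(\sup_{\theta'\le\theta}\Theta(\theta'),\ \sup\Theta-2\pi\Bigr)-\frac\pi2 .
$$
This function is non-decreasing, with total increment at most $2\pi$, and $|\Psi-\Theta|\le\pi/2$ by \eqref{eq:Kaplan}. Choose $H$ holomorphic in $\Re\lambda>1$ such that $H'\ne0$ and $\arg H'$ is the bounded harmonic function with boundary values $-\Psi$. Put $h(z)=H(2/(1-z))$. The point $z=e^{i\varphi}$, $0<\varphi<2\pi$, corresponds to $\theta=(\pi-\varphi)/2$, and almost everywhere
$$
\varphi+\arg h'(e^{i\varphi})=\pi-\Psi((\pi-\varphi)/2).
$$
The right-hand side is non-decreasing, with increment at most $2\pi$. Hence $\Re(1+zh''/h')$ is the Poisson integral of a positive measure, and $h$ is convex. The function \eqref{eq:argF} is also bounded and harmonic, so $\arg(f'/h')$ stays within $\pi/2$ of a constant. After a rotation of $h$ we have $\Re(f'/h')>0$. $\hfill\square$

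\begin{lemma}\label{lm:negative}
If $t\le1/2$ and $|\beta|>\pi/q-\pi/2$, then $K(x,y)\ne0$.
\end{lemma}
\textbf{Proof.} The hypothesis says that $y$ belongs to the sector $\Sigma=\{|\arg(-y)|<q\pi/2\}$. The map $\mu\mapsto\mu^q$ takes $\Re\mu>0$ conformally onto the sector $|\arg w|<q\pi/2$. The latter is the intersection of two half-planes, and $y$ lies outside the closure of each. Thus $g_y(z)=G((1+z)/(1-z))$ maps $\D$ conformally onto an intersection of two disks. So $g_y$ is convex, and it is continuous in $\overline\D$.

We can therefore move the first contour in \eqref{eq:integral} to $\Re\lambda=1$ and substitute $\lambda=2/(1-z)$. For $f$ as in Lemma~\ref{lm:ctc}, the derivative $f'$ is continuous in $\overline\D$, because $F''=\mathcal{O}(|\lambda|^{-2-p})$. We get
$$
-K(x,y)=\frac1{2\pi i}\oint_{|z|=1}f'(z)g_y(1/z)\,dz=\lim_{s\to1^-}(f*g_y)'(s).
$$
Fix $x$. By Theorem~\ref{th:RSS} the holomorphic functions $y\mapsto(f*g_y)'(s)$ have no zeros in $\Sigma$, and they converge locally uniformly. By Lemma~\ref{lm:near}(i), $K(x,\cdot)$ is not identically zero. Hurwitz's theorem completes the proof. $\hfill\square$

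\section{The intermediate range and the main theorem}

In the next two lemmas we assume that
\begin{equation}\label{eq:mid}
t<1/2,\qquad \pi/2\le\beta\le\pi/q-\pi/2 .
\end{equation}
Then $G$ has no poles in $\Re\mu>0$, so the contours in \eqref{eq:integral} can be moved to the line $\lambda=1/2+is$, $s\in\R$. On this line $1-\lambda=\bar\lambda$. Write $\theta=\arg\lambda$. A tilde marks the quantities of Section~2 formed with $(q,r,\beta,\bar\lambda)$ in place of $(p,t,\alpha,\lambda)$. For a constant $k\in[0,\sqrt3]$ put
$$
a=u+kv,\qquad b=ku-v,\qquad \nu=(1-ik)c_p+(1+ik)c_q .
$$
Since $0\le c_p,c_q\le1/4$, we have
\begin{equation}\label{eq:nu}
|\nu|^2=(c_p+c_q)^2+k^2(c_p-c_q)^2\le4(c_p^2-c_pc_q+c_q^2)\le\tfrac14 .
\end{equation}
The following criterion uses the Green transform of Hille \cite{Hille}, in the manner of Nehari's work on univalence \cite{Nehari}.

\begin{lemma}\label{lm:energy}
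Assume \eqref{eq:mid}. If, for some $k\in[0,\sqrt3]$, the inequality $a\tilde u+b\tilde v\ge|\nu|^2/2$ holds on the whole line, then $K(x,y)\ne0$.
\end{lemma}
\textbf{Proof.} In this proof primes denote derivatives in $s$. The function $U(s)=W\tilde W$ has no zeros. By \eqref{eq:integral} and \eqref{eq:W}, $K(x,y)$ is a non-zero multiple of $\int_\R U^{-2}ds$, and
$$
U''=VU,\qquad V=\frac{2P\tilde P}{|\lambda|^2}+\frac{c_p}{\lambda^2}+\frac{c_q}{\bar\lambda^2}.
$$
Suppose $K(x,y)=0$. Then
$$
\phi(s)=U(s)\int_{-\infty}^sU^{-2}=-U(s)\int_s^\infty U^{-2}
$$
is a non-trivial solution of $\phi''=V\phi$. As $|U|\asymp|s|^{1+(p+q)/2}$ at infinity, both $\phi$ and $s\phi'$ are $\mathcal{O}(|s|^{-(p+q)/2})$. Hence $\int_\R(|\phi'|^2+V|\phi|^2)\,ds=0$.

Multiply this identity by $1-ik$ and take the real part. With $\chi=\Re(i\nu/\lambda)$ we have $\chi'=\Re(\nu/\lambda^2)$, so that
$$
\Re\bigl((1-ik)V\bigr)=\frac{2(a\tilde u+b\tilde v)}{|\lambda|^2}+\chi'.
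$$
Integrating by parts and using $\chi^2\le|\nu|^2/|\lambda|^2$, we obtain
$$
0\ge\int_\R|\phi'-\chi\phi|^2ds+\int_\R\bigl[2(a\tilde u+b\tilde v)-|\nu|^2\bigr]\frac{|\phi|^2}{|\lambda|^2}\,ds .
$$
The bracket is non-negative, and it tends to $(1+p)(1+q)/2-|\nu|^2>0$ as $s\to\infty$. This is impossible. $\hfill\square$

\begin{lemma}\label{lm:mid}
Assume \eqref{eq:mid}. If $t\le1/4$ or $|\alpha|\ge\pi/2$, then $K(x,y)\ne0$.
\end{lemma}
\textbf{Proof.} We first show that
\begin{equation}\label{eq:tilde}
\tilde v\ge0,\qquad \tilde u+\tilde v\ge1/2,\qquad \tilde u\ge t .
\end{equation}
Let $\eps=\pi/2-|\theta|$. Then $-\tilde Y=\beta+\theta\in[\eps,\pi/q-\eps]$, so $\tilde v\ge0$. If $\tilde X\ge0$, then $\tilde u\ge1/2$ and \eqref{eq:tilde} follows. Otherwise put $D=-\tilde X>0$, so that $e^D=2r\sin\eps$. We have
$$
\sinh qD\le q\sinh D\le q\sin\eps\le\sin q\eps\le\sin q|\tilde Y|,
$$
and \eqref{eq:uv} gives $\tilde u+\tilde v\ge1/2$. Moreover, $1/2-\tilde u$ does not decrease when $|\tilde Y|$ is replaced by $\eps$. Hence
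$$
\frac12-\tilde u\le\sum_{j\in\Z}\frac D{D^2+(\eps-2\pi j/q)^2}\le\sum_{j\in\Z}\frac D{D^2+(\eps-2\pi j)^2}=\frac12-\Re\frac1{1-e^{D+i\eps}} .
$$
The point $e^{D+i\eps}=ir(1-e^{2i\eps})$ lies on the circle $|w-ir|=r$. The map $w\mapsto1/(1-w)$ takes this circle to the circle with center $1+ir$ and radius $r$. So $\tilde u\ge1-r>t$, and \eqref{eq:tilde} is proved.

We now verify the hypothesis of Lemma~\ref{lm:energy}. By \eqref{eq:nu}, the inequality $a\tilde u+b\tilde v\ge1/8$ is always sufficient.

\emph{The case $t\le1/4$.} Take $k=3/4$. Lemma~\ref{lm:P}(iii), with $\delta=\log(1/(2t))\ge\log2$, gives
$$
a\ge\frac12-\frac1{8\delta}>\frac14,\qquad b\ge\frac38-\frac1{4\delta}\ge b_0:=\frac{1-4t}{4(1-2t)}\in[0,\tfrac14].
$$
In the last step we used $\delta\ge2(1-2t)/(1+2t)$. Where $v\le0$ we have $b\ge3/8$, and so $a\tilde u+b\tilde v\ge(\tilde u+\tilde v)/4\ge1/8$. Where $v\ge0$ we have $a\ge1/2$, and so
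$$
a\tilde u+b\tilde v\ge(\tfrac12-b_0)\tilde u+b_0(\tilde u+\tilde v)\ge(\tfrac12-b_0)t+\tfrac12b_0=\tfrac18 .
$$

\emph{The case $t>1/4$, $|\alpha|\ge\pi/2$.} Now $\tilde u\ge1/4$, and \eqref{eq:tilde} shows that
\begin{equation}\label{eq:vertices}
a\tilde u+b\tilde v\ge\min(a/2,\,1/8)\quad\text{whenever}\quad a,b\ge0,\ \ a+b\ge1/2 .
\end{equation}
On the line, $X\ge-\log\cos\theta\ge\theta^2/2$ and $|Y|=|\theta-\alpha|\ge\pi/2-|\theta|$. At each point one of the following holds:

(A) $v\alpha\ge0$ and $|v|\le\sqrt3\,u$;

(B) $v\alpha\le0$ and $|P-1/2-p/4|\le p/4$.

\noindent Indeed, if $|Y|\le\pi/p$, then Lemma~\ref{lm:P}(ii) gives $v\alpha\ge0$ and
$$
\frac{2|L|^2}{\sqrt3}\bigl(\sqrt3\,u-|v|\bigr)\ge\theta^2+\Bigl(|Y|-\frac1{\sqrt3}\Bigr)^2-\frac13\ge\frac12\Bigl(\frac\pi2-\frac1{\sqrt3}\Bigr)^2-\frac13>0 ,
$$
which is (A). Otherwise $Y^*=|Y|-\pi/p\in(0,|\theta|]$ and $v\alpha\le0$. The concavity of $\log\cos$ gives $e^{-pX}\le(\cos\theta)^p\le\cos p\theta\le\cos pY^*$. By \eqref{eq:uv} this means that $|C|^2\le(p/2)\Re C$, which is (B).

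If $\alpha>0$, take $k=\sqrt3$. Under (A) we have $a\ge1/2$ and $b\ge0$. Under (B) we have $a\ge1/2+p/4-p/2\ge1/4$ and $b\ge\sqrt3/2$. In both cases \eqref{eq:vertices} gives the bound $1/8$.

If $\alpha<0$, take $k=p/(2\sqrt{1+p})\le1/\sqrt8$. This is the slope of the upper tangent from the origin to the disk in (B). So under (B) we have $b\ge0$ and $a\ge1/2$. Under (A) we have
$$
b\ge0,\qquad a+b=(1+k)u+(1-k)|v|\ge\tfrac12,\qquad a\ge\tfrac12(1-\sqrt3\,k).
$$
For $p\le3/4$ we have $k^2\le9/112<1/12$, so $a\ge1/4$ and we again obtain the bound $1/8$. For $p>3/4$ we have $a>0.19$, while $c_p<7/64$ gives $|\nu|^2\le(23/64)^2+1/128<0.14$. Hence \eqref{eq:vertices} yields $a\tilde u+b\tilde v\ge|\nu|^2/2$ here as well. $\hfill\square$

\medskip
We can now combine the three ranges.

\begin{theorem}\label{th:main}
For all $p,q\in(0,1]$ the Bergman kernel of $E_{p,q}$ has no zeros in $E_{p,q}\times E_{p,q}$. That is, $\{|z_1|^{2M}+|z_2|^{2N}<1\}$ is a Lu Qi-Keng domain for all real $M,N\ge1$.
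\end{theorem}
\textbf{Proof.} The series \eqref{eq:K} has real coefficients, and it is unchanged when $(p,x)$ and $(q,y)$ are interchanged. We first show that
\begin{equation}\label{eq:outer}
K(x,y)\ne0\quad\text{if}\quad 0\le t\le r,\quad r>0.49 .
\end{equation}
Here $t<1/2$, and by conjugation we may assume $\beta\ge0$. Let $t>0$. If $\beta\le\pi/2$, we apply Lemma~\ref{lm:near}(i). If $\beta>\pi/q-\pi/2$, we apply Lemma~\ref{lm:negative}. Otherwise \eqref{eq:mid} holds, and Lemma~\ref{lm:mid} applies unless
$$
1/4<t<1/2,\qquad|\alpha|<\pi/2,\qquad\beta\ge\pi/2 .
$$
This last case is Lemma~\ref{lm:near}(ii) with the variables interchanged. The case $t=0$ follows by letting $x\to0$ and using Hurwitz's theorem, since $K(0,\cdot)$ is not identically zero.

Fix $R\in(0.98,1)$. By \eqref{eq:outer} and symmetry, $K(x,y)\ne0$ whenever $t+r=R$. For $|y|<R^q$ count the zeros of $K(\cdot,y)$ in the disk $|x|<(R-|y|^{1/q})^p$. There are none on its boundary, so by the argument principle their number does not depend on $y$. By \eqref{eq:outer} it is zero when $|y|^{1/q}>1/2$. Hence $K(x,y)\ne0$ for $t+r<R$, and it remains to let $R\to1$. $\hfill\square$

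\medskip
\textbf{Remark.} It follows that Bergman's representative coordinates, based at any point of such an ellipsoid, are holomorphic on the whole ellipsoid.

\section{Conjectures and open problems}

The restriction $p,q\le1$ enters all three parts of the proof. For $q>1$ the function $G$ can have a second pole in the cut plane, it is not convex in the right half-plane, and $c_q$ is negative. Some restriction is necessary, since the kernel of $E_{2,q}$ has zeros for $q>2$. The ellipsoid $E_{p,q}$ is convex exactly when $p,q\le2$, so Theorem~\ref{th:main} and the results of \cite{BFS} point to the following statement, which we have not proved.

\begin{conjecture}
Every convex complex ellipsoid in $\C^2$ is a Lu Qi-Keng domain.
\end{conjecture}

The kernel of $E_{2,2}$ vanishes at a pair of boundary points \cite{BFS}. A proof would therefore need estimates that become sharp at $p=q=2$.

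One may also look for a stronger property behind Theorem~\ref{th:main}. By the theorem, $\log K$ is holomorphic in the whole domain \eqref{eq:xy}. For the ball it equals $\log2-3\log(1-x-y)$, which has positive Taylor coefficients.

\begin{open}
Determine for which $p,q$ all Taylor coefficients of $\log(K(x,y)/K(0,0))$ are non-negative.
\end{open}

\end{document}
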